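\documentclass[11pt,leqno]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{art}[thm]{}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\L{{\mathbb L}}
\def\an{{\rm an}}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\metr}{{\|\hspace{1ex}\|}}
\newcommand{\Xan}{X^{\rm an}}
\newcommand{\Faff}{F_{\rm aff}}
\newcommand{\Ocal}{{\mathscr O}}\newcommand{\Hcal}{{\mathscr H}}\newcommand{\Kcal}{{\mathscr K}}
\newcommand{\Xfrak}{{\mathfrak X}}\newcommand{\Ufrak}{{\mathfrak U}}\newcommand{\Vfrak}{{\mathfrak V}}
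\newcommand{\Wfrak}{{\mathfrak W}}\newcommand{\Bfrak}{{\mathfrak B}}\newcommand{\Lfrak}{{\mathfrak L}}
\newcommand{\afrak}{{\mathfrak a}}
\newcommand{\qgamma}{(\Q,\Gamma)}
\DeclareMathOperator{\trop}{trop}\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\tropbar}{\overline{trop}}
\DeclareMathOperator{\MA}{MA}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\red}{red}\DeclareMathOperator{\Sk}{Sk}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\relint}{relint}

\title[Toric metrics on subvarieties of semiabelian varieties]{An exact formula for Monge--Amp\`ere measures of toric metrics on subvarieties of semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed subvariety of a semiabelian variety over a non-archimedean field. We determine the Monge--Amp\`ere measure of every toric metric which is semipositive on $X$. The line bundle need not be ample and the tropical function need not be convex. On each cell of the canonical subset, the measure is an integral of volumes of explicit divisors on an initial degeneration of $X$, with an intrinsic integral multiplicity. This extends the formula of Gubler and Stadl\"oder for abelian varieties and corrects it on the cells which are not open.
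\end{abstract}

\keywords{Berkovich spaces, semiabelian varieties, toric metrics, Monge--Amp\`ere measures}
\subjclass{Primary 14G40; Secondary 11G10, 14G22}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The proofs of the Bogomolov conjecture by Ullmo \cite{Ull} and Zhang \cite{Zha} rest on the equidistribution of small points and on a precise knowledge of the limit measure. Over function fields, this measure lives on a Berkovich space. For a subvariety of an abelian variety, it was described in tropical terms by Gubler \cite{Gub07,Gub10}. His description is one of the ingredients leading to the proof of the geometric Bogomolov conjecture by Xie and Yuan \cite{XY}.

Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean valuation with value group $\Gamma\subset\R$ and residue field $k$. Let $X$ be a $d$-dimensional closed subvariety of an abelian variety over $K$. Gubler and Stadl\"oder \cite{GS} replaced the canonical metric of an ample line bundle $L$ by the toric metric attached to a convex function $f$. Their main result \cite[Theorems 1.3 and 6.2]{GS} states that the support of the canonical measure has a polytopal decomposition such that
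\begin{equation}\label{GS formula}
c_1(L|_X,\metr)^{\wedge d}|_\sigma=c_\sigma\cdot\MA(f|_\sigma)
\end{equation}
on the relative interior $\sigma$ of each polytope. Here $\MA$ is the real Monge--Amp\`ere measure and $c_\sigma\in\Q_{\ge0}$ does not depend on $f$.

We compute the measure under the sole assumption that the metric is semipositive \emph{on $X$}, and we allow semiabelian varieties. It turns out that \eqref{GS formula} gives only the first term of the answer, even in its original setting. There are further terms which come from the slopes of $f$ transversal to $\sigma$.

From now on, let $X$ be a $d$-dimensional closed subvariety of a semiabelian variety $A$ over $K$. We have a uniformization $p\colon E^\an\to A^\an=E^\an/\Lambda$ by an extension
$$0\longrightarrow T\longrightarrow E\stackrel{q}{\longrightarrow}B\longrightarrow0,$$
where $T$ is a torus with character lattice $M$ and dual lattice $N$, and $B^\an$ is the generic fiber of a formal abelian scheme $\Bfrak$. The fiber over $0$ of the canonical map $\trop\colon E^\an\to N_\R$ reduces to a semiabelian variety $G$ over $k$.

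Let $L$ be a line bundle on any compactification of $X$. We call a continuous metric on $L$ \emph{toric} if there are a line bundle $H$ on $\Bfrak$, a continuous function $f\colon N_\R\to\R$ and an isometry
$$p^*(L,\metr)\cong\bigl(q^*H,\ \exp(-f\circ\trop)\cdot q^*\metr_H\bigr)\quad\text{over }p^{-1}(\Xan).$$
This includes the restrictions to $X$ of the toric metrics from \cite{GS} and from \cite{BPS}.

A point $\xi\in\Xan$, with a chosen lift to $E^\an$, is called \emph{$\Gamma$-rational} if $\trop(\xi)\in N\otimes\Gamma$. A translate of $\xi$ by an element of $T(K)$ then has a reduction in $G$, whose closure we denote by $Z_\xi$. If $\dim Z_\xi=d$, we set
$$m(\xi)\coloneqq[\widetilde{\Hcal(\xi)}:k(Z_\xi)].$$
The closure of the set of these points is the \emph{canonical subset} $S_X$ of $\Xan$. A \emph{cell} is a subset $\sigma$ of $S_X$ with a lift to $E^\an$ which $\trop$ maps homeomorphically onto the relative interior of a $\qgamma$-polytope. We identify $\sigma$ with this image. Its linear space of directions $\L_\sigma\subset N_\R$ defines a subtorus of $G$, and we write $G_\sigma$ for the quotient of $G$ by this subtorus.

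A subvariety $Z$ of $G_\sigma$ has a tropical fan $\Trop(Z)\subset N_\R/\L_\sigma$. A continuous conic function $h$ on this fan has a volume $\vol(Z;H,h)$, see \ref{toric volume}. If $h$ is rational piecewise linear, this is the usual volume of $H+D_h$ on a toric compactification of $Z$, where $D_h$ is the boundary divisor given by $h$.

\begin{thm}\label{main}
There is a locally finite partition $\Sigma$ of $S_X$ into cells, depending only on $X$, such that the following holds for every cell $\sigma$ contained in a member of $\Sigma$. Let $e\coloneqq d-\dim\sigma$.
\begin{enumerate}
\item There are an integer $m_\sigma\geq1$ and an $e$-dimensional subvariety $Z_\sigma$ of $G_\sigma$ such that for all $\Gamma$-rational $\xi\in\sigma$, we have $m(\xi)=m_\sigma$, and $Z_\xi$ is a torus translate of the preimage of $Z_\sigma$.
\item Let $\metr$ be a semipositive toric metric on $L$ given by $(H,f)$. Then $c_1(L,\metr)^{\wedge d}$ vanishes on $\Xan\setminus S_X$, the function $f|_\sigma$ is convex, and
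\begin{equation}\label{main formula}
c_1(L,\metr)^{\wedge d}(\Omega)=\frac{d!}{e!}\,m_\sigma\int_{\partial(f|_\sigma)(\Omega)}\vol(Z_\sigma;H,f_{\sigma,u})\,du
\end{equation}
for all Borel sets $\Omega\subset\sigma$. Here $du$ is the Lebesgue measure on $\L_\sigma^*$ normalized by the image of $M$. For a subgradient $u$ of $f|_\sigma$ at $\omega$, extended in any way to $N_\R$, we use the one-sided directional derivatives of $f$ to define
$$f_{\sigma,u}(\overline\nu)\coloneqq\inf_{\nu\mapsto\overline\nu}\bigl(f'(\omega;\nu)-\langle u,\nu\rangle\bigr)\qquad(\overline\nu\in\Trop(Z_\sigma)).$$
\end{enumerate}
\end{thm}

It is part of the statement that these derivatives exist, that $f_{\sigma,u}$ is continuous and that the integrand does not depend on the choices. The boundary of the compactification has measure zero \cite[\S1.4]{GH}, so the theorem describes the whole measure. Mixed measures follow by polarization. Non-convex functions $f$ occur already for curves in their Jacobians, see Example \ref{examples}.

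For convex $f$, the volume is an intersection number. We do not prove this for general $f$. A compact convex set $P\subset\L_\sigma^\perp$ defines a limit of nef toric divisors, and we write $(H^{e-i}\cdot P^i\cdot Z_\sigma)$ for the resulting intersection numbers. They are invariant under translation of $P$.

\begin{cor}\label{convex}
Assume in addition that $f$ is convex and that $H$ is nef. For a subgradient $u$ of $f|_\sigma$ at $\omega$, let $P_u$ be the fiber over $u$ of the projection $\partial f(\omega)\to\L_\sigma^*$. Then
$$c_1(L,\metr)^{\wedge d}(\Omega)=\frac{d!}{e!}\,m_\sigma\sum_{i=0}^e\binom ei\int_{\partial(f|_\sigma)(\Omega)}(H^{e-i}\cdot P_u^i\cdot Z_\sigma)\,du.$$
All terms are non-negative. The term with $i=0$ is $\frac{d!}{e!}m_\sigma\deg_H(Z_\sigma)\MA(f|_\sigma)(\Omega)$, and the others vanish if $f$ is differentiable at the points of $\Omega$.
\end{cor}

This allows us to say exactly where \eqref{GS formula} holds.

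\begin{thm}\label{dichotomy}
Let $A$ be an abelian variety with an ample line bundle $L$. Then $S_X$ is the support of the canonical measure of $L|_X$. For a cell $\sigma$ as in Theorem \ref{main}, the following are equivalent:
\begin{enumerate}
\item There is a constant $c_\sigma$ such that \eqref{GS formula} holds for all toric metrics on $L$ with convex $f$.
\item The variety $Z_\sigma$ is proper.
\item The cell $\sigma$ is open in $S_X$.
\end{enumerate}
In particular, a polytopal decomposition of $S_X$ satisfying \eqref{GS formula} on all its faces and for all convex $f$ exists only if $S_X$ is finite.
\end{thm}

The proof of \cite[Theorem 6.2]{GS} passes to a weak limit on the relative interior of a face, and mass from adjacent faces can accumulate there. The results of \cite{GS} on canonical measures are not affected, as $f$ is then smooth.

For $X=A$ a torus, Theorem \ref{main} recovers the formula of Burgos Gil, Philippon and Sombra \cite{BPS}. The closest recent work is by Lin \cite{Lin}. For subvarieties of toric varieties and convex $f$, the measure is identified there with the polyhedral Monge--Amp\`ere measure of Botero, Mazzon and Pille-Schneider \cite{BMP}, which is defined by approximation. Lin expresses it as a real Monge--Amp\`ere measure on the $d$-dimensional faces, and on lower dimensional faces for a special class of metrics. Lin also shows by an example that transversal slopes matter in the toric case. Formula \eqref{main formula} evaluates the measure on all faces and for all metrics.

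For non-convex $f$, we cannot approximate by convex piecewise linear functions as in \cite{GS,Lin}. Instead, we prove two opposite inequalities on a strictly polystable alteration. The upper bound counts sections by their leading terms, an idea from the theory of Okounkov bodies \cite{KK,WN}. The lower bound lifts linear systems on a stratum to weights which touch the given weight from below, and then takes the maximum. On faces of dimension $d$, the resulting formula is Vilsmeier's comparison theorem \cite{Vil}. Classes on strata which depend on the gradient appear in Li's discussion of the generalized Calabi ansatz \cite[\S5]{Li}.

The paper is organized as follows. Section \ref{sec prelim} collects preliminaries. In Section \ref{sec charts}, we study semipositive metrics near a face of a skeleton, and the two inequalities are proved in Section \ref{sec MA chart}. The partition of $S_X$ is constructed in Section \ref{sec canonical}. The results stated above are proved in Section \ref{sec toric}.

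\section{Notation and preliminaries}\label{sec prelim}

\subsection{Convex geometry}
A $\qgamma$-affine function on $\R^j$ has slope in $\Q^j$ and constant term in $\Gamma$. These functions define $\qgamma$-polytopes and piecewise $\qgamma$-linear functions. Points of $\Gamma^j$ are called $\Gamma$-rational. \emph{Conic} means positively homogeneous of degree one. We write $|\cdot|$ for the $\ell^1$-norm.

For a convex function $\phi$ on an open convex subset of $\R^j$, let $\partial\phi(\Omega)$ be the set of subgradients at points of $\Omega$, and let $\MA(\phi)(\Omega)$ be its Lebesgue measure. The Lebesgue measure of $\R^0$ is $1$. The measure $\MA(\phi)$ is weakly continuous under uniform convergence. The Legendre transform $\phi^*(u)=\sup(\langle u,\cdot\rangle-\phi)$ is differentiable almost everywhere on its domain, and at such a point $u$ is a subgradient only at $\nabla\phi^*(u)$. Hence $\Omega\mapsto\int_{\partial\phi(\Omega)}\vartheta\,du$ is a Borel measure for any measurable $\vartheta\ge0$.

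\subsection{Formal models and semipositive metrics}\label{subsec models}
Let $X$ be a proper variety over $K$ of dimension $d$ with a line bundle $L$. A metric on $L$ is \emph{semipositive} if it is a uniform limit of nef model metrics. Suppose that a nef model metric is given by a $\Q$-line bundle $\Lfrak$ on a formal model with reduced special fiber. Then $c_1(L,\metr)^{\wedge d}=\sum_Z\deg_\Lfrak(Z)\delta_{\xi_Z}$, where $Z$ ranges over the components of the special fiber and $\xi_Z$ reduces to the generic point of $Z$. This extends to semipositive metrics by weak continuity, see \cite{CL} and \cite[\S2]{GS}. To be a model metric is a local property which is stable under minima \cite[\S2]{GM}.

Let $\Vfrak$ be a formal model of a compact strictly analytic domain $V$ of $\Xan$. A point $\xi\in V$ is interior if and only if the closure of $\red(\xi)$ in $\Vfrak_s$ is proper \cite[Lemme 6.5.1]{CLD}. In this case, the \emph{residue} at $\xi$ of a model metric determined on $\Vfrak$ is the restriction of its $\Q$-line bundle to this closure. Up to pull-back along proper surjections, it depends only on the germ of the metric. We call the metric \emph{nef at $\xi$} if the residue is nef. A model metric on $L$ is nef if it is nef at all points. We recall the following fact, cf.\ \cite[\S3]{GM}.

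\begin{lem}\label{max}
A finite minimum of model metrics which are nef at $\xi$ is nef at $\xi$.
\end{lem}

\begin{proof}
On a common model, the minimum is given by $\Lfrak=\Lfrak_i+D_i$ for effective $\Q$-Cartier divisors $D_i$ without a common point. Any curve avoids lying in some $D_i$, so its $\Lfrak$-degree is at least its $\Lfrak_i$-degree.
\end{proof}

\subsection{Volumes}
Let $Y$ be a variety over $k$ of dimension $e$, and let $\Val(Y)$ be the set of real valuations of $k(Y)$ which are trivial on $k$. For a function $w\colon\Val(Y)\to\R$, we set
$$H^0(w)\coloneqq\{a\in k(Y)\mid -v(a)\le w(v)\text{ for all }v\},\qquad \vol(w)\coloneqq\limsup_{m\to\infty}\frac{e!}{m^e}\dim H^0(mw).$$
By a \emph{divisor}, we mean a Cartier divisor $D$ on a proper model of $k(Y)$, viewed as the function $v\mapsto v(D)$. For $\Q$-divisors, $\vol$ is the usual volume. A \emph{gauge} is an effective very ample divisor $\rho$ on a projective model. We call $w$ \emph{approximable} if there is a gauge $\rho$ such that for all $\varepsilon>0$, there is a $\Q$-divisor $D$ with $|w-D|\le\varepsilon\rho$.

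\begin{lem}\label{volume}
Let $\rho$ be a gauge and let $w\le c\rho$ for some $c>0$.
\begin{enumerate}
\item If $\vol(w)>0$, then $\vol(w)$ is the supremum of $(P^e)$ over all semiample $\Q$-divisors $P\le w$.
\item We have $\vol(w-\delta\rho)\ge\vol(w)-e\delta c^{e-1}(\rho^e)$ for all $\delta>0$.
\item Let $w$ be approximable. Adding a real linear combination of numerically trivial divisors does not change $\vol(w)$. For a dominant map $Y'\to Y$, the pull-back of $w$ has volume $[k(Y'):k(Y)]\vol(w)$ if $\dim Y'=e$, and volume $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The spaces $V_m=H^0(mw)$ form a graded linear series. By Fujita approximation in the form of \cite[\S2]{KK}, we have $\vol(w)=\sup_m\lim_n e!\dim(V_m^n)/(mn)^e$. If $V_m\neq0$, the function $mP\coloneqq\max_{a\in V_m}(-v(a))$ is a base point free divisor with $P\le w$ and $V_m^n\subset H^0(mnP)$. This proves (i). For $P$ as in (i), we have $(P^{e-1}\cdot\rho)\le c^{e-1}(\rho^e)$. So (ii) follows from Siu's inequality $\vol(P-\delta\rho)\ge(P^e)-e\delta(P^{e-1}\cdot\rho)$, see \cite[Theorem 2.2.15]{Laz}. By (ii), the claims in (iii) reduce to the well-known case of $\Q$-divisors.
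\end{proof}

\section{Strictly polystable charts}\label{sec charts}

In this section and the next one, $X$ is any proper variety over $K$ of dimension $d$ and $L$ is a line bundle on $X$.

\begin{art}\label{skeleton}
Let $\Xfrak$ be a non-degenerate strictly polystable formal scheme of dimension $d$. Its skeleton $\Sk(\Xfrak)$ is a union of faces $\Delta_S$ indexed by the strata $S$ of $\Xfrak_s$. The retraction $\tau\colon\Xfrak_\eta\to\Sk(\Xfrak)$ comes from a deformation which preserves its fibers. We have $\tau^{-1}(\relint\Delta_S)=\red^{-1}(S)$, and $\relint\Delta_S$ reduces to the generic point of $S$.

Every point of $S$ has a basis of affine neighbourhoods $\Ufrak$, called \emph{building blocks} for $S$, with minimal stratum $S\cap\Ufrak$ and skeleton $\Delta_S$. They are \'etale over a product of a formal torus and of formal schemes $\{Z_0\cdots Z_n=a\}$ with $0<|a|<1$. Given a vertex $o$ of $\Delta_S$, we omit in each of these factors the variable of absolute value $<1$ at $o$. This leaves \emph{coordinates} $z_1,\dots,z_d$. The first $\dim\Delta_S$ of them correspond to the edges at $o$, and their valuations identify $\Delta_S$ with a product of standard simplices. The others are units. We use the following facts from \cite[\S5]{Ber99}, \cite[\S5]{Ber04}, \cite[\S5]{Gub10} and \cite[\S2]{Vil}.
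\begin{enumerate}
\item For non-zero $g\in\Ocal(\Ufrak_\eta)$, the function $\log|g|$ is piecewise $\qgamma$-linear on $\Delta_S$, and $|g|\le|g|\circ\tau$. If $|g|\le1$, then $g\in\Ocal(\Ufrak)$.
\item The face $\Delta_S$ is the preimage of the skeleton of $\Gm^d$ under $(z_1,\dots,z_d)$.
\item A $\qgamma$-polytopal complex in $\Sk(\Xfrak)$ with support $R$ defines a formal model of $\tau^{-1}(R)$, locally by base change of toric formal schemes. Its strata correspond to the polytopes. For a $\Gamma$-rational point of $\relint\Delta_S$, the stratum is a torus bundle of rank $\dim\Delta_S$ over $S$.
\end{enumerate}
\end{art}

\begin{definition}
A \emph{chart} of $X$ is a pair $(\Xfrak,S)$ as above such that $\Xfrak_\eta$ is a compact strictly analytic domain of $\Xan$ and the closure $Y$ of $S$ is proper over $k$.
\end{definition}

\begin{art}\label{coordinates}
We fix a chart and a vertex $o$ of $\Delta_S$. Let $\sigma\coloneqq\relint\Delta_S$, $j\coloneqq\dim\sigma$ and $e\coloneqq d-j$. The variety $Y$ is smooth of dimension $e$, and $\partial Y\coloneqq Y\setminus S$ is a strict normal crossing divisor. Let $\St$ be the union of the open faces $\relint\Delta_{S'}$ with $S'\subset Y$. The tube $U_Y\coloneqq\red^{-1}(Y)=\tau^{-1}(\St)$ is open in $\Xan$.

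Let $S'\subset Y$ be a stratum of codimension $r$. On a building block for $S'$, we number the coordinates such that $z_1,\dots,z_j$ belong to the edges of $\Delta_S$. Then $z_{j+1},\dots,z_{j+r}$ cut out the components of $\partial Y$ through $S'$. We set
$$x\coloneqq(-\log|z_i|)_{1\le i\le j},\qquad y\coloneqq(-\log|z_{j+i}|)_{1\le i\le r}.$$
These maps glue, factor through $\tau$ and embed $\St$ into $\R^j\times C$, where $C$ is the cone complex of $(Y,\partial Y)$. The set $\St\cap\Delta_{S'}$ is convex and stable under decreasing the entries of $y$ towards $0$.

A non-zero element of the local ring of $Y$ at the generic point of $S'$ is a finite sum $\sum_\beta\epsilon_\beta z_{j+1}^{\beta_1}\cdots z_{j+r}^{\beta_r}$ with units $\epsilon_\beta$. To see this, take the minimal monomials of its expansion in the completion and use faithful flatness. The monomial valuation $v_y$ with weight $y\in C$ maps this element to $\min_\beta\langle\beta,y\rangle$. Evaluation on the components of $\partial Y$ gives a retraction $\tau_Y\colon\Val(Y)\to C$ with $|\tau_Y(v)|=v(\partial Y)$. If a rational section $s$ of a line bundle on $Y$ is regular on $S$, then
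\begin{equation}\label{retraction inequality}
v(s)\ge v_{\tau_Y(v)}(s),
\end{equation}
cf.\ \cite[\S4]{JM}. For a $\Gamma$-rational point $\omega\in\sigma$, we denote by $\zeta_1,\dots,\zeta_j$ constant multiples of $z_1,\dots,z_j$ with $|\zeta_i(\omega)|=1$. Then $\widetilde{\Hcal(\omega)}=k(Y)(\tilde\zeta_1,\dots,\tilde\zeta_j)$ by \ref{skeleton}(iii).
\end{art}

The next lemma is local and does not use that $Y$ is proper.

\begin{lem}\label{expansion}
Let $\Ufrak$ be a building block for $S'\subset Y$, let $0\ne g\in\Ocal(\Ufrak_\eta)$ and let $\omega\in\sigma$.
\begin{enumerate}
\item If $g\in\Ocal(\Ufrak)$ and $g|_Y\ne0$, then $\log|g|=-v_y(g|_Y)$ near $\omega$ in $\Delta_{S'}$.
\item If $\omega$ is $\Gamma$-rational and $|g(\omega)|=1$, then the reduction of $g(\omega)$ is a finite sum $\sum_{\alpha\in\Z^j}g_\alpha\tilde\zeta^{-\alpha}$ with $g_\alpha\in\Ocal(S\cap\Ufrak)$. Near $\omega$ in $\Delta_{S'}$, we have
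$$\log|g|=\max_\alpha\bigl(\langle\alpha,x-\omega\rangle-v_y(g_\alpha)\bigr).$$
\item The function $\log|g|$ is convex on $\Delta_{S'}$. If $g$ is invertible, it is the product of a constant, a Laurent monomial in $z_1,\dots,z_{j+r}$ and a unit of $\Ufrak$.
\end{enumerate}
\end{lem}

\begin{proof}
In (ii), the affinoid $\tau^{-1}(\omega)\cap\Ufrak_\eta$ has reduction $(S\cap\Ufrak)\times\Gm^j$, and $|g|\le1$ on it. This gives the expansion. We write every $g_\alpha$ as a finite sum of units times Laurent monomials in $z_{j+1},\dots,z_{j+r}$. After shrinking $\Ufrak$ around the generic point of $S'$, we can lift the units. We get a function $g'$ with $|(g-g')(\omega)|<1$, and so $|g|=|g'|$ near $\omega$. The terms of $g'$ have pairwise different absolute values on a dense subset of $\Delta_{S'}$. Hence $|g'|$ is their maximum, proving (ii). The same argument applied to $g|_Y$ proves (i).

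Applying (ii) with $S=S'$, we see that the piecewise $\qgamma$-linear function $\log|g|$ is convex with integral slopes near all $\Gamma$-rational interior points, and hence everywhere. If $g$ is invertible, it is affine, and (iii) follows from \ref{skeleton}(i).
\end{proof}

\begin{lem}\label{cubes}
Let $\sigma'\subset\sigma$ be the relative interior of a $\qgamma$-polytope. Then $\sigma'$ is covered by relatively open subsets of the form $\relint\Delta_{S_1}$ for charts $(\Xfrak_1,S_1)$ with $\Xfrak_1$ lying over $\Xfrak$.
\end{lem}

\begin{proof}
Changing $x$ by an element of ${\rm GL}_j(\Z)\ltimes\Gamma^j$, we may assume that $\sigma'$ is open in $\{x_i=0\text{ for }i>j'\}$. A point of $\sigma'$ has a compact neighbourhood in $\St$ given by $a_i\le x_i\le b_i$ for $i\le j'$, by $|x_i|\le\varepsilon$ for $i>j'$ and by $y_l\le\varepsilon$ for all $l$, with $a_i,b_i,\varepsilon\in\Gamma$. The hyperplanes $x_i=0$ for $i>j'$ cut it into boxes. Boxes are products of one-dimensional simplices, so the model $\Xfrak_1$ from \ref{skeleton}(iii) is strictly polystable. Let $S_1$ be the stratum of the $j'$-dimensional box in $\sigma'$. Its closure is proper by \S\ref{subsec models}.
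\end{proof}

\begin{art}\label{frames}
We assume given a \emph{system of frames} for $L$. By this we mean a covering of $Y$ by building blocks $\Ufrak$ with frames $s_\Ufrak$ of $L|_{\Ufrak_\eta}$ such that $|s_\Ufrak/s_{\Ufrak'}|=1$ on the overlaps inside $U_Y$. The transition functions are units along $Y$ and define a line bundle $\Ocal(D_0)$ on $Y$. In the same way, the frames $z_i^{-1}$ of the trivial bundle define line bundles $\Ocal(D_i)$ for $i=1,\dots,j$. We fix the divisors $D_i$ and set
$$D(u)\coloneqq D_0+u_1D_1+\dots+u_jD_j\qquad(u\in\R^j).$$
We also fix a gauge $\rho$ such that $\rho-\partial Y$ and all $\rho\pm D_i$ are effective and nef.

The \emph{weight} of a metric is the function $\phi\coloneqq-\log\|s_\Ufrak\|$ on $U_Y$. For a non-zero $s\in H^0(X,L^{\otimes m})$, we set $\ell_s\coloneqq\frac1m\log|s/s_\Ufrak^m|$. Then $\frac1m\log\|s\|=\ell_s-\phi$ and $\ell_s\le\ell_s\circ\tau$.
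\end{art}

Over discretely valued fields of residue characteristic zero, the following result is due to Boucksom, Favre and Jonsson \cite{BFJ}.

\begin{lem}\label{lipschitz}
There is $\kappa\in\N$ such that all $\ell_s$ and all weights of semipositive metrics are convex and $\kappa$-Lipschitz on $\St\cap\Delta_{S'}$ for every $S'\subset Y$.
\end{lem}

\begin{proof}
Let $\Ufrak$ be a building block for $S'$. The field $K(X)$ is dense in $\Hcal(\xi)$ for all $\xi\in\Delta_{S'}$. So $\Delta_{S'}$ has a finite open covering by sets $O$ for which there are $a_1,\dots,a_d\in K(X)$ and a rational section $s_0$ of $L$ with $|a_i/z_i-1|<1$ and $|s_0/s_\Ufrak|=1$ on $O$.

Let $g\in K(X)^\times$ and let $\alpha$ be a slope of $\log|g|$ on $O$. At a suitable $\Gamma$-rational point, Lemma \ref{expansion}(ii) for $S'$ shows that a multiple of $g$ has reduction $b\tilde\zeta^{-\alpha}$ with $b\in k(S')^\times$. If $\alpha_i\neq0$, then this element and the reductions of the normalized $a_l$ with $l\neq i$ are algebraically independent. The field $k(S')(\tilde\zeta)$ has degree at least $|\alpha_i|$ over the field which they generate. Hence
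$$|\alpha_i|\le[K(X):K(g,(a_l)_{l\ne i})].$$
The right hand side is the degree of $g$ on the regular proper curve over $K((a_l)_{l\ne i})$ with function field $K(X)$. For $g=s/s_0^m$, it is at most $m$ times the degree of the divisor of zeros of $s_0$ on this curve. With Lemma \ref{expansion}(iii), this proves the claim for $\ell_s$.

It remains to consider the weight $\phi$ of a nef model metric. By \cite[Lemma 2.4]{GM} and Chow's lemma, its $n$-th power is induced for some $n$ by a nef line bundle $\mathscr L$ on a projective model of a modification of $X$. Let $\mathscr A$ be ample on this model with a non-zero section $t$. For every $m$, some power $(\mathscr L^{\otimes m}\otimes\mathscr A)^{\otimes l}$ is generated by sections $s_i$. On $\Delta_{S'}$, we get
$$\phi=\frac1{lmn}\max_i\log\bigl|s_i/(s_\Ufrak^{lmn}t^l)\bigr|+\frac1{mn}\log\|t\|_{\mathscr A}.$$
By the above bound, the first term is Lipschitz with constant $\kappa+O(1/m)$. It becomes convex after adding $\frac1{mn}\log|g_0|$ for a fixed non-zero $g_0\in\Ocal(\Ufrak_\eta)$ vanishing on the divisor of $t$. Now let $m\to\infty$.
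\end{proof}

\begin{lem}\label{transversal}
Let $\psi\colon\St\to\R$ be convex and $\kappa$-Lipschitz on every face, let $\psi^*$ be the Legendre transform of $\psi|_\sigma$, and let $u$ be a subgradient of $\psi|_\sigma$ at $\omega\in\sigma$. Then
$$h_{\psi,u}(y)\coloneqq\inf_{x\in\R^j}\bigl(\psi'(\omega;(x,y))-\langle u,x\rangle\bigr)$$
is the largest conic function $h$ on $C$ with
\begin{equation}\label{minorant}
\langle u,x\rangle-\psi^*(u)+h(y)\le\psi(x,y)\quad\text{on }\St.
\end{equation}
It is $\kappa$-Lipschitz on every cone, and $h_{\psi,u}(y)$ is upper semicontinuous in $u$.
\end{lem}

\begin{proof}
Let $g(x,y)\coloneqq\psi(x,y)-\langle u,x\rangle+\psi^*(u)$. Then $g(\cdot,0)\ge0=g(\omega,0)$. Difference quotients of convex functions are monotone. So $h_{\psi,u}(y)$ is the infimum of $g(x,ty)/t$ over all $t>0$ and $(x,ty)\in\St$. This proves maximality and semicontinuity. Let $y,y'$ lie in the same cone. From $g(x,ty)\le g(x,t(y+y'))+\kappa t|y'|$, we get $h_{\psi,u}(y)\le h_{\psi,u}(y+y')+\kappa|y'|$. Conversely, $h_{\psi,u}$ is subadditive on the cone and $h_{\psi,u}(y')\le\kappa|y'|$.
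\end{proof}

\section{Monge--Amp\`ere measures on a chart}\label{sec MA chart}

We keep the chart and the frames. Let $\metr$ be a semipositive metric on $L$ whose weight satisfies $\phi=\phi\circ\tau$, and let $\mu\coloneqq c_1(L,\metr)^{\wedge d}$. We write $\partial\phi$ for $\partial(\phi|_\sigma)$. For $u\in\partial\phi(\sigma)$, we set
$$h_u\coloneqq h_{\phi,u},\qquad w_u\coloneqq D(u)+h_u\circ\tau_Y,\qquad\vartheta(u)\coloneqq\vol(w_u).$$
All $w_u$ are bounded by one multiple of $\rho$, so $\vartheta$ is bounded. If $u_n\to u$, then $h_{u_n}\le h_u+o(1)|y|$ by the Arzel\`a--Ascoli theorem and the maximality of $h_u$. Hence $\vartheta$ is upper semicontinuous by Lemma \ref{volume}(ii).

\begin{thm}\label{chart formula}
For every Borel set $\Omega\subset\sigma$, we have
$$\mu(\tau^{-1}(\Omega))=\mu(\Omega)=\frac{d!}{e!}\int_{\partial\phi(\Omega)}\vartheta(u)\,du.$$
\end{thm}

All three expressions are finite Borel measures on $\sigma$. We may therefore assume that $\Omega$ is compact and non-empty, and it is enough to prove the next two propositions.

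\begin{prop}\label{upper}
We have $\mu(\tau^{-1}(\Omega))\le\frac{d!}{e!}\int_{\partial\phi(\Omega)}\vartheta\,du$.
\end{prop}

\begin{proof}
Base change to a maximal immediate extension of $K$ changes neither the special fibers nor the two sides of the claim. So we may assume that $K$ is spherically complete. Then every finite dimensional normed space with values in $|K|$ has an orthonormal basis \cite[\S2.4.4]{BGR}. Let $\Theta\ge0$ be a continuous function with compact support on $\R^j$ such that $\Theta>\vartheta$ on the compact set $\partial\phi(\Omega)$. By semicontinuity of $\vartheta$, it is enough to prove the bound $\frac{d!}{e!}\int\Theta\,du$.

\emph{Step 1: A uniform bound for linear systems on $Y$.} For $\eta\ge0$, let $\Kcal_\eta$ be the set of pairs $(u,h)$ such that $u\in[-\kappa,\kappa]^j$, the function $h$ on $C$ is conic and $\kappa$-Lipschitz on every cone, and
$$\langle u,x\rangle+h(y)-\phi(x,y)\le\max_\Omega(\langle u,\cdot\rangle-\phi)+\eta\quad\text{on }\St.$$
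These sets are compact and decrease to $\Kcal_0$. We claim that there is $\eta>0$ such that for all large $m$,
\begin{equation}\label{uniform bound}
\dim H^0\bigl(m(D(u)+h\circ\tau_Y)\bigr)\le\Theta(u)\,m^e/e!\quad\text{for all }(u,h)\in\Kcal_\eta.
\end{equation}
Indeed, if $(u_0,h_0)\in\Kcal_0$, then $u_0\in\partial\phi(\Omega)$ and $h_0\le h_{u_0}$. By Lemma \ref{volume}(ii), there is $\delta>0$ with $\vol(w_{u_0}+\delta\rho)<\Theta(u_0)$. For $(u,h)$ near $(u_0,h_0)$, we have $D(u)+h\circ\tau_Y\le w_{u_0}+\delta\rho$. So the bound holds on a neighbourhood of $(u_0,h_0)$ for large $m$, and the claim follows by compactness.

\emph{Step 2: Sections which peak near $\Omega$.} Let $\varepsilon\coloneqq\eta/(4+6\kappa)$ and let $U$ be the preimage under $\tau$ of the open $\varepsilon$-neighbourhood of $\Omega$ in $\St$. Let $\metr_1$ be a nef model metric with $|\log(\metr_1/\metr)|\le\varepsilon$, with weight $\phi_1$ and measure $\mu_1$. As $U$ is open, weak convergence shows that it is enough to bound $\mu_1(U)$.

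Let $\metr_1$ be given by $\Lfrak$ on a model with reduced special fiber, and let $m$ be sufficiently divisible. The reduction of $H^0(X,L^{\otimes m})$ for the supremum norm has dimension $h^0(X,L^{\otimes m})$. It embeds into $\bigoplus_ZH^0(Z,\Lfrak^{\otimes m})$, where $Z$ ranges over the components of the special fiber. We apply the asymptotic Riemann--Roch theorem for nef line bundles \cite[VI.2.15]{Kol} on $X$ and on the $Z$, and use $(L^d)=\sum_Z\deg_\Lfrak(Z)$. It follows that the projection to the summands with $\xi_Z\in U$ has rank at least $\mu_1(U)m^d/d!-o(m^d)$. Lifting a basis of its image, we get a subspace $V_m\subset H^0(X,L^{\otimes m})$ with
\begin{equation}\label{many sections}
\dim V_m\ge\mu_1(U)\,m^d/d!-o(m^d)
\end{equation}
such that $\|s\|_1$ attains its maximum in $U$ for every $s\in V_m$.

\emph{Step 3: Leading coefficients.} Choose distinct $\Gamma$-rational points $\omega_1,\dots,\omega_n\in\sigma$ which form a set of Hausdorff distance $<\varepsilon$ from $\Omega$. We endow $V_m$ with the norm $\max_a\|s(\omega_a)\|_1$, which has values in $|K|$. Pick $c_a\in K$ with $\log|c_a|=m\phi_1(\omega_a)$. For $s$ in the unit ball, we expand the reduction of $s/(c_as_\Ufrak^m)$ at $\omega_a$ as in Lemma \ref{expansion}(ii). The coefficients glue to sections $s_{a,\alpha}$ of $\Ocal(mD(\alpha/m))$ over $S$. Let $I_{a,\alpha}$ be the $k$-vector space of all these $s_{a,\alpha}$. The reduction of $V_m$ embeds into $\bigoplus I_{a,\alpha}$, and so
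\begin{equation}\label{count}
\dim V_m\le\sum_{a,\alpha}\dim I_{a,\alpha}.
\end{equation}

Suppose that $s_{a,\alpha}\ne0$ and set $u\coloneqq\alpha/m$. By Lemma \ref{expansion}(ii), $u$ is a subgradient of $\ell_s|_\sigma$ at $\omega_a$, and $h\coloneqq h_{\ell_s,u}$ satisfies $-v_y(s_{a,\alpha})\le mh(y)$. We claim that $(u,h)\in\Kcal_\eta$. Let $\gamma\coloneqq\max_{\Xan}\frac1m\log\|s\|$. By \eqref{minorant}, the function $\ell\coloneqq\ell_s(\omega_a)+\langle u,x-\omega_a\rangle+h(y)$ satisfies
$$\ell-\phi\le\ell_s-\phi\le\gamma\quad\text{on }\St.$$
By Step 2, we have $\ell_s-\phi\ge\gamma-2\varepsilon$ at a point $\xi\in U$, and hence also at $\tau(\xi)$. Some $\omega_b$ has distance $<2\varepsilon$ from $\tau(\xi)$, and $\|s(\omega_a)\|_1\ge\|s(\omega_b)\|_1$. Since $\ell_s-\phi$ is $2\kappa$-Lipschitz, we get $(\ell-\phi)(\omega_a)\ge\gamma-(4+4\kappa)\varepsilon$. Thus $\max_\Omega(\ell-\phi)\ge\gamma-\eta$, which proves the claim.

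For fixed $u$, the conditions defining $\Kcal_\eta$ are stable under suprema in $h$. So \eqref{retraction inequality} and \eqref{uniform bound} yield $\dim I_{a,\alpha}\le\Theta(\alpha/m)\,m^e/e!$.

\emph{Step 4: Summation.} If $s_{a,\alpha}\neq0$, then for all $b$ we have
$$\phi_1(\omega_a)+\langle\alpha/m,\omega_b-\omega_a\rangle\le\ell_s(\omega_b)\le\phi_1(\omega_b).$$
If $I_{a,\alpha}$ and $I_{b,\alpha}$ are both non-zero for some $a\ne b$, it follows that $\alpha/m$ lies on the hyperplane $\langle\cdot,\omega_b-\omega_a\rangle=\phi_1(\omega_b)-\phi_1(\omega_a)$. Such $\alpha$ contribute $O(m^{d-1})$ to \eqref{count}. The other $\alpha$ contribute at most a Riemann sum for $\frac{m^d}{e!}\int\Theta\,du$. Comparing with \eqref{many sections} and letting $m\to\infty$, we get $\mu_1(U)\le\frac{d!}{e!}\int\Theta\,du$.
\end{proof}

\begin{prop}\label{lower}
We have $\mu(\Omega)\ge\frac{d!}{e!}\int_{\partial\phi(\Omega)}\vartheta\,du$.
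\end{prop}

\begin{proof}
\emph{Step 1: Divisors on the stratum.} Fix a rational number $\delta\in(0,1)$. By Lemma \ref{transversal}, the map $u\mapsto(u,h_u)$ is Borel with relatively compact image. So there are finitely many disjoint compact sets $Q_b\subset\partial\phi(\Omega)$, covering $\partial\phi(\Omega)$ up to a set of measure $\delta$, with the following properties. The function $\phi^*$ is differentiable at the points of $Q_b$. We have $|h_u-h_{u'}|\le\delta|y|$ for $u,u'\in Q_b$. There is $u_b\in\Q^j$ with $|u-u_b|<\delta$ for all $u\in Q_b$.

Pick $u'\in Q_b$. We discard $Q_b$ if $\vol(w_{u'}-4\delta\rho)=0$, as then $\vartheta=O(\delta)$ on $Q_b$. Otherwise, Lemma \ref{volume} gives a semiample $\Q$-divisor $P_b\le w_{u'}-4\delta\rho$ with $(P_b^e)\ge\vartheta-O(\delta)$ on $Q_b$. The implied constants do not depend on $b$ or $\delta$. Writing $|Q_b|$ for the Lebesgue measure, we get
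\begin{equation}\label{Riemann}
\sum_b(P_b^e)\,|Q_b|\ge\int_{\partial\phi(\Omega)}\vartheta\,du-O(\delta).
\end{equation}
By the choice of $\rho$, the $\Q$-divisor $W_b\coloneqq P_b+\delta\rho-D(u_b)$ satisfies
\begin{gather}
W_b\le h_u\circ\tau_Y-\delta\,\partial Y\quad\text{for }u\in Q_b,\label{below}\\
D(u)+W_b\text{ is nef and }\ge P_b\quad\text{for }u\in\Q^j\text{ with }|u-u_b|<\delta.\label{nef}
\end{gather}

\emph{Step 2: Lifting to the tube.} Let $m$ be sufficiently divisible. Since $W_b\le\kappa\,\partial Y$, the space $H^0(m(P_b+\delta\rho))$ consists of global sections of $\Ocal(mD(u_b)+m\kappa\,\partial Y)$ on $Y$. Its base ideal $\overline\afrak_b$ satisfies $W_b(v)=\kappa\,v(\partial Y)-v(\overline\afrak_b)/m$. Modulo a non-zero element of the maximal ideal of $K^\circ$, the preimage of $\overline\afrak_b$ in $\Ocal_\Xfrak$ is the union of its subideals of finite type. So there is a coherent open ideal $\afrak_b$ on $\Xfrak$ with $\afrak_b\Ocal_Y=\overline\afrak_b$. On $U_Y$, we set
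$$\psi_b\coloneqq\tfrac1m\log|\afrak_b|+\kappa|y|.$$
Then $\psi_b\le\psi_b\circ\tau$ and $\psi_b|_\sigma=0$. Functions on $\Ufrak$ which vanish on $Y$ have absolute value $<1$ on $\sigma$. Hence Lemma \ref{expansion}(i) gives $\psi_b(x,y)=W_b(v_y)$ for all $b$ on every sufficiently small compact neighbourhood $R$ of $\Omega$ in $\St$.

Let $Y_b$ be the strict transform of $Y$ in the formal blow-up of $\afrak_b$. The points reducing to $Y_b$ form an open subset $U_b$ of $U_Y$, which contains all points of $U_Y$ with $|\afrak_b|=1$. We call a function \emph{$b$-admissible} if it is a finite maximum of functions $\langle u,x\rangle+c$ with $c\in\Gamma$ and $u$ as in \eqref{nef}. Locally on $U_Y$, the function $\psi_b+\langle u,x\rangle+c$ is the weight of a model metric. By construction, its residue at a point of $U_b$ is the pull-back of the $\Q$-divisor $D(u)+W_b$ on $Y_b$. By \eqref{nef} and Lemma \ref{max}, the weight $\psi_b+\lambda$ is nef at all points of $U_b$ for every $b$-admissible $\lambda$.

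Let $\omega\in\sigma$ be a vertex of such a $\lambda$. We claim that
\begin{equation}\label{degree}
\deg(\text{residue of $\psi_b+\lambda$ at $\omega$})\ge\frac{d!}{e!}\,(P_b^e)\,\MA(\lambda)(\{\omega\}).
\end{equation}
We view the residue on a normal proper model of $k(Y)(\tilde\zeta)$ over $Y_b$. Let $n$ be sufficiently divisible and let $\alpha\in n\,\partial\lambda(\omega)\cap\Z^j$. The function $n\lambda-n\lambda(\omega)-\langle\alpha,x-\omega\rangle$ is non-negative and vanishes at $\omega$. It thus defines an effective divisor on this model. Hence $a\tilde\zeta^{-\alpha}$ is a global section of the $n$-th power of the residue for every $a$ in $H^0(n(D(\alpha/n)+W_b))$. This space contains $H^0(nP_b)$. The sum of these spaces over all $\alpha$ is direct. As the residue is nef, \eqref{degree} follows for $n\to\infty$.

\emph{Step 3: The contact set.} Let $\lambda_b\coloneqq\max_{u\in Q_b}(\langle u,x\rangle-\phi^*(u))$. By \eqref{below}, \eqref{minorant} and $\phi=\phi\circ\tau$, we have
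$$\psi_b+\lambda_b\le\phi-\delta|y|\quad\text{on }\tau^{-1}(R).$$
If $\psi_b+\lambda_b=\phi$ at a point $\xi$ of this set, then $y=0$, $|\afrak_b|(\xi)=1$ and $x=\nabla\phi^*(u)\in\Omega$ for some $u\in Q_b$. Let $R^\circ$ be the interior of $R$ in $\St$. By compactness, every small $t\in\Gamma_{>0}$ satisfies
\begin{equation}\label{contact}
\{\xi\in\tau^{-1}(R)\mid\psi_b+\lambda_b\ge\phi-4t\}\subset U_b\cap\tau^{-1}(R^\circ)\quad\text{for all }b.
\end{equation}

We claim that there are $b$-admissible functions $\lambda_b'$ with $\lambda_b'\le\lambda_b+t$ on $\sigma$, and open subsets $O_b$ of $\sigma\cap R^\circ$, such that
\begin{equation}\label{separate}
\lambda_b'>\phi-t\ \text{ and }\ \lambda_b'>\max_{a\ne b}\lambda_a'\ \text{ on }O_b,\qquad\MA(\lambda_b')(O_b)\ge|Q_b|-t.
\end{equation}
To see this, define $\lambda_b^\varepsilon$ like $\lambda_b$, with $\phi^*$ replaced by the strictly convex function $g(u)\coloneqq\phi^*(u)+\varepsilon\sum_iu_i^2$. For $u\in Q_b$, let $x_u\coloneqq\nabla\phi^*(u)+2\varepsilon u$. Then $u$ is the only maximizer of $\langle\cdot,x_u\rangle-g$. So $u\in\partial\lambda_b^\varepsilon(x_u)$, and $\lambda_b^\varepsilon(x_u)>\lambda_a^\varepsilon(x_u)$ for $a\neq b$. For small $\varepsilon$, the compact set of all $x_u$ lies in $\sigma\cap R^\circ$, and $\lambda_b^\varepsilon>\phi-t$ on it. Let $O_b$ be a relatively compact open neighbourhood of this set, on whose closure the strict inequalities persist. Then $\MA(\lambda_b^\varepsilon)(O_b)\ge|Q_b|$. Sufficiently close $b$-admissible approximations $\lambda_b'$ of $\lambda_b^\varepsilon$ satisfy \eqref{separate}.

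\emph{Step 4: Gluing.} Let $\metr_1$ be a nef model metric with $|\log(\metr_1/\metr)|\le t$ and with weight $\phi_1$. Let $\metr_2$ be the metric which agrees with $\metr_1$ outside $\tau^{-1}(R)$ and has weight
$$\max\bigl\{\phi_1,\ \max_b(\psi_b+\lambda_b'+2t)\bigr\}\quad\text{on }\tau^{-1}(R).$$
The term with index $b$ can attain the maximum only on the compact set in \eqref{contact}. So $\metr_2$ is a model metric, and it is nef by Step 2 and Lemma \ref{max}. We have $|\log(\metr_2/\metr)|\le3t$. By \eqref{separate}, the sets $O_b$ are disjoint, and the weight equals $\psi_b+\lambda'_b+2t$ on a neighbourhood of $O_b$ in $\Xan$. Now \eqref{degree} gives
$$c_1(L,\metr_2)^{\wedge d}(\sigma\cap R)\ge\frac{d!}{e!}\sum_b(P_b^e)\,(|Q_b|-t).$$
The set $\sigma\cap R$ is compact. For $t\to0$, weak convergence yields $\mu(\sigma\cap R)\ge\frac{d!}{e!}\sum_b(P_b^e)|Q_b|$. We shrink $R$ to $\Omega$ and then let $\delta\to0$ in \eqref{Riemann}.
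\end{proof}

\section{The canonical subset}\label{sec canonical}

We return to a closed $d$-dimensional subvariety $X$ of a semiabelian variety $A$.

\begin{art}\label{uniformization}
For the uniformization $A^\an=E^\an/\Lambda$, we refer to \cite{BL} and \cite[\S1]{BX}. The map $\trop$ is proper and embeds $\Lambda$ as a discrete subgroup of $N_\R$. It induces a proper map $\tropbar\colon A^\an\to N_\R/\trop(\Lambda)$. We cover $\Bfrak$ by finitely many affine open subsets $\Vfrak$ with invertible \'etale coordinates $t_l$, such that the formal torus bundle underlying $E$ is trivial over $\Vfrak$. The characters $\alpha\in M$ then give invertible functions $\chi^\alpha$ on $q^{-1}(\Vfrak_\eta)$ with $-\log|\chi^\alpha|=\langle\alpha,\trop\rangle$. Under a change of trivialization, $\chi^\alpha$ is multiplied by the transition function of a formal line bundle whose reduction lies in ${\rm Pic}^0(\Bfrak_s)$.

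The \emph{rank} of a point $\xi\in q^{-1}(\Vfrak_\eta)$ is the transcendence degree of the graded reductions of all $\chi^\alpha(\xi)$ and $t_l(\xi)$ over the graded reduction of $K$, see \cite[\S0]{Duc}. It is the largest $r$ such that $r$ of these functions map $\xi$ to the skeleton of $\Gm^r$, and it suffices to let $\alpha$ run through a basis of $M$. The rank does not change if we replace the $t_l$ by the residue field of $\red(q(\xi))$. So it is independent of the choices and invariant under translation by $E(K)$. For a $\Gamma$-rational point, it equals $\dim Z_\xi$.
\end{art}

\begin{definition}
The \emph{canonical subset} $S_X$ is the set of points of $\Xan$ of rank $d$.
\end{definition}

This set is closed, being locally a finite union of preimages of the skeleton of $\Gm^d$. Its $\Gamma$-rational points are dense by Proposition \ref{partition} below. Hence the definition agrees with the one in the introduction.

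\begin{art}\label{alteration}
Let $\Pi$ be a compact $\qgamma$-polyhedral subset of $N_\R/\trop(\Lambda)$. We cover a neighbourhood of $\Xan\cap\tropbar^{-1}(\Pi)$ in $\Xan$ by finitely many strictly affinoid domains $V_i$, each of which lifts into some $q^{-1}(\Vfrak_\eta)$. By Raynaud's theorem, the $V_i$ come from open subsets of a formal model of a compactification of $X$. By \cite[Theorem 5.2.19]{ALPT}, this model has a non-degenerate strictly polystable alteration, see \cite[Remark 5.9]{GS}. We get a proper surjective generically finite morphism $\pi\colon X'\to X$ of varieties, and a strictly polystable model $\Wfrak$ of $\pi^{-1}(\bigcup V_i)$.

Let $\Xfrak$ be $\Wfrak$ or one of the formal schemes over $\Wfrak$ from Lemma \ref{cubes}. On a small building block $\Ufrak$ for a stratum $S$, the map $\pi$ lifts to $F\colon\Ufrak_\eta\to q^{-1}(\Vfrak_\eta)$. By \ref{skeleton}(i), the map $q\circ F$ extends to $\Ufrak\to\Vfrak$. By Lemma \ref{expansion}(iii), we have
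\begin{equation}\label{monomial}
F^*\chi^\alpha=\chi^\alpha(c)\,\epsilon_\alpha\,z^{\beta(\alpha)}\qquad(\alpha\in M)
\end{equation}
with units $\epsilon_\alpha$ and a linear map $\beta\colon M\to\Z^{\dim\Delta_S}$. Here $c\in T(K)$ is any point with $\trop(c)=\trop(F(o))$. As in \cite[\S5]{Gub10}, we get $\trop\circ F=\Faff\circ\tau$ for an affine map $\Faff$ on $\Delta_S$, whose linear part is dual to $\beta$.
\end{art}

\begin{lem}\label{rank}
Let $k_S$ be the subfield of $k(S)$ generated by the function field of the image of $S$ in $\Bfrak_s$ and by the $\epsilon_\alpha$ with $\beta(\alpha)=0$. Then $\Xfrak_\eta\cap\pi^{-1}(S_X)$ is the union of those open faces $\relint\Delta_S$ for which $\Faff$ is injective on $\Delta_S$ and $k(S)/k_S$ is finite.
\end{lem}

\begin{proof}
Let $\xi'\in\Ufrak_\eta$ reduce to $S$, and let $j=\dim\Delta_S$. By \eqref{monomial}, the graded reductions which define the rank of $\pi(\xi')$ lie in the graded field generated by $\tilde z_1,\dots,\tilde z_j$ and the residue field of $\red(\xi')$. This graded field is algebraic over the one generated by $\tilde z_1,\dots,\tilde z_d$. So rank $d$ implies $\xi'\in\Delta_S$ by \ref{skeleton}(ii). If $\xi'\in\relint\Delta_S$, then $\tilde z_1,\dots,\tilde z_j$ are algebraically independent over $k(S)$. The rank is then ${\rm rank}(\beta)+{\rm trdeg}(k_S/k)$, and the claim follows.
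\end{proof}

We call a cell $\sigma$ \emph{adapted} if, for some choice in \ref{alteration}, it lies over $\Pi$ and has the following property. The set $\pi^{-1}(\sigma)$ is a finite disjoint union of relatively open $\qgamma$-polytopes $\sigma'$, each lying in an open face of $\Sk(\Wfrak)$ and mapping homeomorphically onto $\sigma$. A cell contained in an adapted cell is adapted.

\begin{prop}\label{partition}
The set $S_X$ has a locally finite partition $\Sigma$ into adapted cells.
\end{prop}

\begin{proof}
We exhaust $N_\R/\trop(\Lambda)$ by compact polyhedral sets. It is then enough to find a finite partition of $S_X\cap\tropbar^{-1}(\Pi)$. By a theorem of Ducros \cite[Th\'eor\`eme 5.1]{Duc}, a finite union of preimages of the skeleton of $\Gm^d$ in a $d$-dimensional strictly affinoid space is a $\qgamma$-skeleton. So $S_X\cap V_i$ has a piecewise $\qgamma$-linear structure whose charts are given by valuations of analytic functions. The same holds for $\Sk(\Wfrak)$, see \cite[Exemple 4.8]{Duc}. Hence $\pi$ is piecewise $\qgamma$-linear on the faces contained in $\pi^{-1}(S_X)$. For two such faces $\Delta_1$ and $\Delta_2$, the pairs of points with the same image in $\Xan$ thus form a $\qgamma$-polyhedral subset of $\Delta_1\times\Delta_2$.

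We partition $\Pi$ into small relatively open polytopes $P$, whose lifts to $N_\R$ are compatible with the images under $\Faff$ of these faces and of the components of these polyhedral subsets. By Lemma \ref{rank}, the part of $\pi^{-1}(S_X)$ over $P$ is a finite disjoint union of sheets isomorphic to $P$. The images in $\Xan$ of two sheets are equal or disjoint. These images are the required cells.
\end{proof}

\section{Monge--Amp\`ere measures of toric metrics}\label{sec toric}

\begin{art}\label{toric volume}
Let $\L\subset N_\R$ be a rational subspace, let $G_\L$ be the quotient of $G$ by the corresponding subtorus, and let $Z$ be a subvariety of $G_\L$. For $v\in\Val(Z)$, we trivialize $G_\L$ near the center of $v$ on $\Bfrak_s$. We define $\trop(v)\in N_\R/\L$ by $\langle\alpha,\trop(v)\rangle=v(\chi^\alpha)$ for $\alpha\in M\cap\L^\perp$. The image of this map is a finite union of polyhedral cones, denoted by $\Trop(Z)$. Let $D_H$ be a divisor of the pull-back of $H$ to a proper model of $Z$ over $\Bfrak_s$. For a continuous conic function $h$ on $\Trop(Z)$, we set
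$$\vol(Z;H,h)\coloneqq\vol(D_H+h\circ\trop).$$
If $h$ is rational piecewise linear on $N_\R/\L$, then $h\circ\trop$ is a $\Q$-divisor $D_h$ coming from a toric bundle compactifying $G_\L$. It is numerically trivial if $h$ is linear. By uniform approximation on the unit sphere, $D_H+h\circ\trop$ is approximable for every $h$.
\end{art}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\Sigma$ from Proposition \ref{partition} and use the data from \ref{alteration}. Let $\mu\coloneqq c_1(L,\metr)^{\wedge d}$. We choose a compactification of $X'$ lying over the one which carries $L$, and let $\mu'$ be the measure of the pull-back metric. Then $\pi_*\mu'=\deg(\pi)\mu$.

\emph{Step 1: The weight on a chart.} Let $(\Xfrak,S)$ be a chart with $\Xfrak$ as in \ref{alteration}. We write $\sigma_S\coloneqq\relint\Delta_S$. The tube $U_Y$ deforms onto the contractible set $\St$, so $\pi$ lifts to $F\colon U_Y\to E^\an$. The intersection of $U_Y$ with the generic fiber of a building block is connected. Thus $F$ agrees there with one of the lifts from \ref{alteration}, and we may use the same $c$ in \eqref{monomial} for all building blocks. Local frames of $H$ pull back to a system of frames for $\pi^*L$. The line bundle $\Ocal(D_0)$ is the pull-back of $H$ to $Y$, and the weight is
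$$\phi=f\circ\Faff\circ\tau,\qquad\Faff(x,y)=\trop(c)+F_1(x)+F_2(y).$$
Here $F_1$ is linear and $F_2$ is linear on every cone of $C$. So Theorem \ref{chart formula} applies, and $f\circ\Faff$ is convex and Lipschitz on the faces by Lemma \ref{lipschitz}. If $F_1$ is not injective, then $\partial\phi(\sigma_S)$ lies in a proper subspace and $\mu'(\tau^{-1}(\sigma_S))=0$.

\emph{Step 2: The density.} Assume that $F_1$ is injective with image $\L$. For $\alpha\in M\cap\L^\perp$, the monomial in \eqref{monomial} involves only the equations of $\partial Y$. So the reduction of $c^{-1}F$ defines a morphism $S\to G_\L$. Let $Z$ be the closure of its image. Then $k(Z)=k_S$, and \eqref{monomial} gives
$$\trop(v|_{k(Z)})=F_2(\tau_Y(v))\bmod\L\qquad(v\in\Val(Y)).$$
Valuations extend from $k(Z)$ to $k(Y)$, and hence $\Trop(Z)$ is the image of $C$.

Let $u\in M_\R$ be such that $u'\coloneqq u\circ F_1$ is a subgradient of $\phi|_{\sigma_S}$ at a point with image $\omega\in N_\R$. By Step 1, $f'(\omega;\nu)$ exists for all $\nu$ lying over $\Trop(Z)$. We define $f_u$ on $\Trop(Z)$ as in the statement of the theorem. Lemma \ref{transversal} shows that
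$$h_{u'}(y)=f_u(F_2(y)\bmod\L)+\langle u,F_2(y)\rangle.$$
So $f_u$ is finite and independent of $\omega$. It is continuous, as $\Trop(Z)$ is a finite union of closed cones over which the map from $C$ has a linear section. We obtain
$$w_{u'}=(D_H+f_u\circ\trop)+\Bigl(\sum_iu_i'D_i+\langle u,F_2\circ\tau_Y\rangle\Bigr),$$
where we have chosen $D_0$ linearly equivalent to $D_H$ and omitted the principal divisor. The second bracket is linear in $u$. For $u=\alpha\in M$, it is a divisor on $Y$ whose line bundle has the frames $z^{-\beta(\alpha)}$. By \eqref{monomial} and \ref{uniformization}, this line bundle comes from ${\rm Pic}^0(\Bfrak_s)$, so it is numerically trivial. By Lemma \ref{volume}(iii), we have $\vartheta(u')=0$ if $k(S)/k(Z)$ is not finite. Otherwise,
\begin{equation}\label{density}
\vartheta(u')=[k(S):k(Z)]\cdot\vol(Z;H,f_u).
\end{equation}

Every point of $X'^{\an}$ over $\Pi$ lies in $\tau^{-1}(\sigma_S)$ for a stratum $S$ of $\Wfrak_s$. Its retraction also lies over $\Pi$ and is thus interior in $\Wfrak_\eta$. So $(\Wfrak,S)$ is a chart by \S\ref{subsec models}. Theorem \ref{chart formula}, Lemma \ref{rank} and the two vanishing statements above show that $\mu'$ is concentrated on $\pi^{-1}(S_X)$ over $\Pi$. As $\Pi$ is arbitrary, $\mu$ vanishes on $\Xan\setminus S_X$.

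\emph{Step 3: One sheet.} Let $\sigma$ be an adapted cell and let $\sigma'$ be one of the polytopes over $\sigma$. By Lemma \ref{cubes}, it is covered by open faces $\sigma_S$ of charts. For these, $F_1$ is injective with image $\L_\sigma$ and $k(S)/k(Z)$ is finite, by Lemma \ref{rank}. We take the lift $F$ which induces the chosen lift of $\sigma$. Let $\iota$ be the index of $F_1(\Z^j)$ in $N\cap\L_\sigma$.

Let $\xi'\in\sigma_S$ be $\Gamma$-rational with image $\xi$. By \eqref{monomial}, the subfield $k(Z_\xi)$ of $\widetilde{\Hcal(\xi')}=k(S)(\tilde\zeta)$ is generated over $k(Z)$ by $j$ monomials in $\tilde\zeta$ with coefficients in $k(S)^\times$. Their exponents span a sublattice of index $\iota$. Hence $Z_\xi$ is a torus translate of the preimage of $Z$, and
$$m_{\sigma'}\coloneqq[\widetilde{\Hcal(\xi')}:k(Z_\xi)]=\iota\cdot[k(S):k(Z)].$$
Since $\sigma'$ is connected, this number and the translation class $Z_\sigma$ of $Z$ do not depend on $\xi'$ or on the chart. The class $Z_\sigma$ is determined by $Z_\xi$, so it does not depend on $\sigma'$ either. We have $du'=\iota\,du$. Therefore Theorem \ref{chart formula} and \eqref{density} give
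\begin{equation}\label{sheet}
\mu'(\sigma'\cap\pi^{-1}(\Omega))=\frac{d!}{e!}\,m_{\sigma'}\int_{\partial(f|_\sigma)(\Omega)}\vol(Z_\sigma;H,f_{\sigma,u})\,du.
\end{equation}
This holds first for $\Omega$ in the image of one chart, and then for all Borel sets $\Omega\subset\sigma$ by additivity.

\emph{Step 4: The sum over the sheets.} A $\Gamma$-rational point $\xi\in\sigma$ is a valuation of $K(X)$ with value group $\Gamma$ and residue transcendence degree $d$. By the stability theorem, such a valuation is defectless, see \cite[\S5.3.2]{BGR} and \cite[Theorem 1.1]{Kuh}. This means that
$$\sum_{\xi'\mapsto\xi}[\widetilde{\Hcal(\xi')}:\widetilde{\Hcal(\xi)}]=\deg(\pi).$$
Every $\sigma'$ contains exactly one $\xi'$, and hence $\sum_{\sigma'}m_{\sigma'}=\deg(\pi)\,m(\xi)$. So $m(\xi)$ is independent of $\xi$. This proves (i), whose proof did not involve the metric. Summing \eqref{sheet} over $\sigma'$ and dividing by $\deg(\pi)$ proves (ii).
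\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
As $f$ is convex, $f'(\omega;\cdot)$ is the support function of $\partial f(\omega)$. The formula for $f_{\sigma,u}$ defines a sublinear function on all of $N_\R/\L_\sigma$. Its linear minorants are the elements of $(\partial f(\omega)-u)\cap\L_\sigma^\perp$. So it is the support function of a translate of $P_u$.

Let $P$ be a rational polytope with support function $h_P$. Then $D_{h_P}$ is a finite maximum of numerically trivial $\Q$-divisors, and hence nef by the argument in Lemma \ref{max}. For $t\ge0$, we get
\begin{equation}\label{polynomial}
\vol(Z_\sigma;H,th_P)=\sum_{i=0}^e\binom ei t^i\,(H^{e-i}\cdot P^i\cdot Z_\sigma)
\end{equation}
with non-negative coefficients. By Lemma \ref{volume}(ii), the coefficients and this identity extend continuously to all compact convex sets $P$. We insert the case $t=1$ into \eqref{main formula}. If $f$ is differentiable at $\omega$, then $P_u$ is a point and only the term with $i=0$ remains.
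\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
We recall some facts from \cite[\S4]{GS}. The line bundle $H$ attached to $L$ is ample. The canonical metric corresponds to a quadratic function $f_0$ with positive definite Hessian. Every convex $f$ for which $f-f_0$ is $\trop(\Lambda)$-periodic defines a semipositive toric metric on $L$. We denote its measure on $\Xan$ by $\mu_f$. Convolution with even kernels shows that $f$ is a uniform limit of smooth functions of the same kind. For these, Corollary \ref{convex} gives \eqref{GS formula} with
\begin{equation}\label{constant}
c_\sigma=\frac{d!}{e!}\,m_\sigma\deg_H(Z_\sigma).
\end{equation}

Let $P\subset\L_\sigma^\perp$ be compact and convex with non-empty interior. We claim that $\vol(Z_\sigma;H,h_P)$ is positive, and that it exceeds $\deg_H(Z_\sigma)$ if $Z_\sigma$ is not proper. After translating and shrinking, $P$ is a rational polytope with $0$ in its interior. On the toric bundle given by its normal fan, $D\coloneqq D_{h_P}$ is nef and relatively ample. So $H+tD$ is ample for $t>0$, which gives positivity. Moreover, $D$ is effective and its support is the whole boundary. If $Z_\sigma$ is not proper, its closure meets $D$. Then the derivative $e\,((H+tD)^{e-1}\cdot D\cdot Z_\sigma)$ of \eqref{polynomial} is positive, and the claim follows.

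For $\omega\in\sigma$, let $\ell$ be the tangent of $f_0$ at $\omega$. For small $\varepsilon>0$, the function $\max\{f_0,\ell+\varepsilon|\cdot-\,\omega|\}$ differs from $f_0$ only near $\omega$. We repeat this modification periodically and get a convex function $f_\omega$ as above for which $\partial f_\omega(\omega)$ has non-empty interior. The slices $P_u$ then have non-empty interior for $u$ in a set of positive measure. By the claim, $\mu_{f_\omega}(\{\omega\})>0$. If $Z_\sigma$ is not proper, this mass is even larger than $c_\sigma\MA(f_\omega|_\sigma)(\{\omega\})$ for the constant \eqref{constant}.

The support of $\mu_{f_0}$ is the closure of the union of all $\sigma\in\Sigma$ with $\deg_H(Z_\sigma)>0$. It contains the support of $\mu_f$ for smooth $f$, and hence for all convex $f$. Using the functions $f_\omega$, we see that it is equal to $S_X$.

Assume (i). The function $f_0$ forces \eqref{constant}, and then $f_\omega$ shows (ii). Assume (ii). Then $\Trop(Z_\sigma)=\{0\}$. So $F_2(C)\subset\L_\sigma$ for all charts in Step 3 of the proof of Theorem \ref{main}, and $\Faff$ is not injective on any larger face of $\St$. By Lemma \ref{rank}, the set $\pi^{-1}(\sigma)$ is open in $\pi^{-1}(S_X)$. As $\pi$ is closed and surjective, (iii) follows. Assume (iii). Then weak convergence on $S_X$ implies weak convergence on $\sigma$. Hence \eqref{GS formula} passes from smooth to arbitrary convex $f$, proving (i).

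Finally, if $S_X$ is infinite, every $\qgamma$-polytopal decomposition has a vertex which is not isolated. Such a vertex is a cell for which (iii) fails.
\end{proof}

\begin{ex}\label{examples}
Let $X=A$ be a Tate curve and let $\sigma=\{\omega\}$ be a vertex. Then $Z_\sigma=\Gm$ and $m_\sigma=1$. Formula \eqref{main formula} gives the mass $f'(\omega;1)+f'(\omega;-1)$, which visibly depends on $f$.

Now let $X$ be a curve of genus two in its Jacobian, whose stable reduction is irreducible with one node. Its skeleton is a circle with a vertex $\xi$ of genus one, and $\tropbar$ induces the retraction onto this circle \cite{BR}. Let $L$ be ample on the Jacobian. By potential theory on the skeleton, $L|_X$ has a semipositive metric whose measure is a multiple of the Lebesgue measure on the circle. It differs from the canonical metric by a function factoring through the retraction, so it is toric. The curve $Z_\xi$ dominates the elliptic curve $\Bfrak_s$. By Corollary \ref{convex}, every convex $f$ gives an atom at $\xi$. So the function $f$ of our metric is not convex. This metric is covered by Theorem \ref{main}, although it is not semipositive on the Jacobian.
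\end{ex}

\begin{thebibliography}{ALPT}

\bibitem[ALPT]{ALPT} K.~Adiprasito, G.~Liu, I.~Pak, M.~Temkin, \emph{Log smoothness and polystability over valuation rings}, arXiv:1806.09168.

\bibitem[BR]{BR} M.~Baker, J.~Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015).

\bibitem[Ber99]{Ber99} V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. 137 (1999).

\bibitem[Ber04]{Ber04} V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible II}, in: Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer, R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BL]{BL} S.~Bosch, W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).

\bibitem[BX]{BX} S.~Bosch, X.~Xarles, \emph{Component groups of N\'eron models via rigid uniformization}, Math. Ann. 306 (1996).

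\bibitem[BMP]{BMP} A.~M.~Botero, E.~Mazzon, L.~Pille-Schneider, \emph{Monge--Amp\`ere measures on balanced polyhedral spaces}, arXiv:2603.08664.

\bibitem[BFJ]{BFJ} S.~Boucksom, C.~Favre, M.~Jonsson, \emph{Singular semipositive metrics in non-Archimedean geometry}, J. Algebraic Geom. 25 (2016).

\bibitem[BPS]{BPS} J.~I.~Burgos Gil, P.~Philippon, M.~Sombra, \emph{Arithmetic geometry of toric varieties. Metrics, measures and heights}, Ast\'erisque 360 (2014).

\bibitem[CL]{CL} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. 595 (2006).

\bibitem[CLD]{CLD} A.~Chambert-Loir, A.~Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277v1.

\bibitem[Duc]{Duc} A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et mod\`eles}, Confluentes Math. 4 (2012).

\bibitem[Gub07]{Gub07} W.~Gubler, \emph{Tropical varieties for non-archimedean analytic spaces}, Invent. Math. 169 (2007).

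\bibitem[Gub10]{Gub10} W.~Gubler, \emph{Non-archimedean canonical measures on abelian varieties}, Compos. Math. 146 (2010).

\bibitem[GH]{GH} W.~Gubler, J.~Hertel, \emph{Local heights of toric varieties over non-archimedean fields}, arXiv:1512.06574.

\bibitem[GM]{GM} W.~Gubler, F.~Martin, \emph{On Zhang's semipositive metrics}, Doc. Math. 24 (2019).

\bibitem[GS]{GS} W.~Gubler, S.~Stadl\"oder, \emph{Monge--Amp\`ere measures for toric metrics on abelian varieties}, arXiv:2204.12179.

\bibitem[JM]{JM} M.~Jonsson, M.~Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012).

\bibitem[KK]{KK} K.~Kaveh, A.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

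\bibitem[Kuh]{Kuh} F.-V.~Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Li]{Li} Y.~Li, \emph{Metric SYZ conjecture and non-archimedean geometry}, arXiv:2007.01384.

\bibitem[Lin]{Lin} C.~Lin, \emph{Non-archimedean Monge--Amp\`ere measures for toric metrics on subvarieties of toric varieties}, arXiv:2609.12969.

\bibitem[Ull]{Ull} E.~Ullmo, \emph{Positivit\'e et discr\'etion des points alg\'ebriques des courbes}, Ann. of Math. 147 (1998).

\bibitem[Vil]{Vil} C.~Vilsmeier, \emph{A comparison of the real and non-archimedean Monge--Amp\`ere operator}, Math. Z. 297 (2021).

\bibitem[WN]{WN} D.~Witt Nystr\"om, \emph{Transforming metrics on a line bundle to the Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[XY]{XY} J.~Xie, X.~Yuan, \emph{Geometric Bogomolov conjecture in arbitrary characteristics}, Invent. Math. 229 (2022).

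\bibitem[Zha]{Zha} S.~Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. 147 (1998).

\end{thebibliography}

\end{document}
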